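\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Packings, bent functions and prescribed Walsh spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A packing of partial difference sets defines a bent function, and for both objects the existence problem is poorly understood when more than one prime is involved. We show that a packing can exist in an abelian group that is not a $p$-group only if its number of parts is a power of~$2$. Our main results show that bent functions are far less constrained. We determine exactly which pairs of distributions occur, up to signs, as the values and the Walsh spectrum of a vector-valued function on $\Z_2^n$ for large~$n$: the only conditions are those imposed by Parseval's identity and by Fourier inversion. We deduce that, for even $h$, a bent function from $\Z_2^n$ to the $h$th roots of unity exists for all large odd $n$ if and only if an odd power of $2$ has the form $|x|^2$ with $x\in\Z[\zeta_h]$. In the case left open by Kumar, Scholtz and Welch in 1985, this gives generalized bent functions $\Z_q^n\to\Z_q$ for almost all $q$ and all large~$n$. For $q=2p^a$ it settles their problem for all large~$n$. We also obtain a finite test for whether $A\times\Z_2^{2k}$ contains a reversible Hadamard difference set for large~$k$.
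\end{abstract}

\section{Introduction}

Many configurations in a finite abelian group $G$ are described by a function that is restricted both in its values and in its character sums. Difference sets and partial difference sets are examples, and so are bent functions. Write $\mu_h$ for the group of complex $h$th roots of unity, and $\zeta_h$ for a generator. A function $F:G\to\mu_h$ is \emph{bent} if
\[
\Big|\sum_{g\in G}F(g)\chi(g)\Big|^2=|G|\quad\mbox{for every character $\chi$ of $G$}.
\]
Examples of all these configurations are plentiful when a single prime is involved. The difficult question is what can be built from several primes together.

Jedwab and Li \cite{JL} organized the known collections of disjoint Latin square type and negative Latin square type partial difference sets into LP-packings and NLP-packings. Such a packing divides $G$ into $t$ parts, and labelling the parts by the elements of $\mu_t$ gives a bent function. They asked for packings with $t>2$ in groups that are not $p$-groups, and for new nonexistence results \cite[Sect.~9, P3 and P4]{JL}.

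For bent functions, a question of the same kind has been studied for forty years. A bent function $\Z_q^n\to\mu_q$ is called a \emph{generalized bent function of type $[n,q]$}. Kumar, Scholtz and Welch \cite{KSW} constructed these functions in every case except
\[
\mbox{$n$ odd}\quad\mbox{and}\quad q\equiv2\pmod4 .
\]
This \emph{exceptional case} has produced a long series of nonexistence theorems, and the first examples appeared only very recently (see Section~\ref{sec2}). The difficulty lies in the direct factor $\Z_2^n$, on which we know of no previous bent function with values in $\mu_q$ for any exceptional pair $(n,q)$.

A character sum of a bent function $\Z_2^n\to\mu_h$ solves the equation $|x|^2=2^n$ in $\Z[\zeta_h]$. We shall show that for even $h$ and large $n$ there is no other obstruction.

\begin{theorem}\label{thm-bent}
Let $h$ be an even positive integer. The following are equivalent.
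\begin{enumerate}[$(i)$]
\item There are an odd integer $k$ and an element $x\in\Z[\zeta_h]$ for which $|x|^2=2^k$.
\item There is a bent function $\Z_2^n\to\mu_h$ for some odd $n$.
\item There is a bent function $\Z_2^n\to\mu_h$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-KSW}
Let $q\equiv2\pmod4$.
\begin{enumerate}[$(i)$]
\item If $2$ has odd order modulo some odd prime divisor of $q$, then there is a generalized bent function of type $[n,q]$ for all sufficiently large~$n$. This applies to all $q$ outside a set of density zero.
\item Let $q=2p^a$, where $p$ is an odd prime and $a\ge1$. For all sufficiently large odd $n$, a generalized bent function of type $[n,q]$ exists if and only if $2$ has odd order modulo~$p$.
\end{enumerate}
\end{corollary}

These results come from a general existence theorem (Theorem~\ref{thm-main}), which allows the values and the character sums of a vector-valued function on $\Z_2^n$ to be prescribed at the same time. Its simplest case says that, after scaling, Parseval's identity is the only restriction on the magnitudes of the Walsh coefficients of a Boolean function.

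\begin{theorem}\label{thm-boolean}
Let $w_1,\dots,w_{2^k}$ be nonnegative integers satisfying $\sum_i w_i^2=4^k$. For all sufficiently large $j$ there is a function $\Z_2^{k+2j}\to\{1,-1\}$ whose character sums have absolute values $2^jw_1,\dots,2^jw_{2^k}$, each repeated $4^j$ times.
\end{theorem}

Packings behave very differently. We shall show in Theorem~\ref{thm-packing} that the examples requested in \cite{JL} do not exist unless $t$ is a power of~$2$. For $t=2$, our existence theorem gives a necessary and sufficient condition for an NLP-packing to exist once the group has been multiplied by enough copies of $\Z_2^2$ (Theorem~\ref{thm-reversible}).

There are three limitations. We do not settle the existence of packings with $t=4,8,\dots$ in groups that are not $p$-groups. We do not decide the exceptional case for every~$q$ (Remark~\ref{rem-gap}). Finally, although the construction is effective, the values of $n$ it produces are enormous (Remark~\ref{rem-size}).

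Section~\ref{sec2} reviews earlier work. Section~\ref{sec3} proves the restriction on packings. Section~\ref{sec4} gives a lifting construction that changes the values of a function while preserving the distribution of its character sums. Section~\ref{sec5} iterates this construction to prove the general existence theorem. Section~\ref{sec6} applies it to generalized bent functions, and Section~\ref{sec7} to reversible Hadamard difference sets. Section~\ref{sec8} lists open problems.

\section{Historical Overview}\label{sec2}

Write $\wh G$ for the character group of a finite abelian group~$G$. For a function $f$ on $G$ and $\chi\in\wh G$, put $\chi(f)=\sum_{g\in G}f(g)\chi(g)$. We identify a subset of $G$ with its indicator function.

\begin{definition}[\cite{JL}]\label{def-packing}
Let $G$ be an abelian group of order $u^2$, let $\ep\in\{1,-1\}$, and let $P$ be a set of $r(u-\ep)$ nonidentity elements of~$G$. Suppose that $\chi(P)\in\{-\ep r,\ep(u-r)\}$ for all nonprincipal~$\chi$. Then $P$ is a regular partial difference set of \emph{$(u,r)$ Latin square type} if $\ep=1$, and of \emph{$(u,r)$ negative Latin square type} if $\ep=-1$.

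Now let $u=tc$ with $t>1$. A \emph{$(c,t)$ LP-packing} is a partition of the complement of a subgroup of order $u$ into sets $P_1,\dots,P_t$ of $(u,c)$ Latin square type. A \emph{$(c,t-1)$ NLP-packing} consists of disjoint sets $P_1,\dots,P_{t-1}$ of $(u,c)$ negative Latin square type such that the remaining nonidentity elements form a set of $(u,c-1)$ negative Latin square type.
\end{definition}

For either kind of packing, put $D_i=P_i$ for $i<t$, and let $D_t$ be the rest of~$G$. The character descriptions of the two kinds can then be stated together.

\begin{result}[{\cite[Sects.~3 and 6]{JL}}]\label{res-JL}
Let $D_1,\dots,D_t$ arise from a $(c,t)$ LP-packing $(\ep=1)$ or a $(c,t-1)$ NLP-packing $(\ep=-1)$ in $G$, and let $f_i(g)=D_i(g)-\frac1t$. There is a partition $\{E_1,\dots,E_t\}$ of $\wh G$ for which
\[
\chi(f_i)=\ep\,tc\,\big(E_i(\chi)-\tfrac1t\big)\quad\mbox{for all $i$ and all $\chi\in\wh G$}.
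\]
\end{result}

The earlier work relevant here falls into four classes.

\begin{enumerate}[(1)]
\item \emph{Packings.}

The lifting and product constructions of \cite{JL} give LP-packings in $p$-groups for every prime power~$t$. The case $t=2$ corresponds to reversible Hadamard difference sets, which are also known in many groups that are not $p$-groups \cite[Chap.~VI, Sect.~14]{BJL}. Necessary conditions in such groups have been obtained by restricting to Hall subgroups \cite{McF90,Ma,Wang}. For the related bent partitions of elementary abelian $p$-groups, the number of parts is a power of~$p$ \cite{Wu}.

\item \emph{Generalized bent functions of type $[n,q]$.}

\begin{result}[\cite{KSW}]\label{res-KSW}
A generalized bent function of type $[n,q]$ exists if $n$ is even or $q\not\equiv2\pmod4$. None exists if $n$ is odd, $q=2m$ with $m$ odd, and $2^j\equiv-1\pmod m$ for some~$j$.
\end{result}

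When $-1$ is not a power of $2$ modulo $m$, many further nonexistence theorems are known for restricted values of~$n$; see \cite{LD,LL,LS,YD} and their references. Ying and Deng \cite[Sect.~1.2]{YD} report a recent first construction in the exceptional case, which covers infinitely many pairs including $[3,14]$. We know that construction only through their account. For the values of $q$ it covers, such as $q=14$, the existence statement of Corollary~\ref{cor-KSW} is not new.

\item \emph{Bent functions from $\Z_2^n$ to $\mu_h$.}

These arise in the design of constant-amplitude codes \cite{Sch09}. They exist when $4\mid h$, and when $h$ and $n$ are both even. Nonexistence results for other parameters are given in \cite{LFF,LW}. In particular, there is no example with $n=3$ and $h\equiv2\pmod4$ \cite{LW}, so the function of type $[3,14]$ does not come from a bent function on~$\Z_2^3$.

\item \emph{Boolean functions with a given spectrum.}

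Many constructions give particular spectra with few values; see \cite{HPWZ}, for example. Schmidt \cite{Sch19} proved that in odd dimension $n$ the largest Walsh coefficient can have magnitude $(1+o(1))2^{n/2}$. Theorem~\ref{thm-boolean} prescribes the entire distribution of magnitudes exactly.
\end{enumerate}

\section{Packings Outside $p$-Groups}\label{sec3}

In this section, we restrict a packing to a Hall subgroup and compare a parity condition with Parseval's identity. This follows the approach taken for a single set in \cite{McF90,Ma}.

\begin{theorem}\label{thm-packing}
Let $G$ be an abelian group whose order is not a prime power, and suppose that $G$ contains a $(c,t)$ LP-packing or a $(c,t-1)$ NLP-packing. Let $p$ be an odd prime dividing $|G|$, and let the Sylow $p$-subgroup have order~$a^2$. Then
\[
a\equiv\pm1\pmod{t(p-1)}.
\]
In particular, $t$ is a power of~$2$.
\end{theorem}

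\begin{proof}
Write $G=S\times H$, where $|S|=a^2$ and $|H|=b^2$. Then $ab=tc$ and $b>1$. Use the notation of Result~\ref{res-JL}, and for $\psi\in\wh H$ put
\[
y_i=y_i(\psi)=\tfrac1a\,\big|\{\chi\in\wh S\mid\chi\psi\in E_i\}\big|,
\]
so that $\sum_iy_i=a$. Summing the formula of Result~\ref{res-JL} over the characters $\chi\psi$ with $\chi\in\wh S$ gives
\begin{equation}\label{eqn-restrict}
\sum_{g\in H}f_i(g)\psi(g)=\ep b\big(y_i-\tfrac at\big).
\end{equation}
Since $f_i-f_j$ takes integer values, the rational number $b(y_i-y_j)$ is an integer. So is $a(y_i-y_j)$, and therefore $y_i-y_j\in\Z$. If $\psi$ is nonprincipal, then the left side of \eqref{eqn-restrict} equals $\psi(D_i\cap H)$, and the same argument with $ab/t=c$ gives $y_i\in\Z$.

The character sums of $f_i$ are rational, so $E_i$ is invariant under raising characters to a power coprime to~$|G|$. These power maps include a group of order $p-1$ that fixes $\wh H$ pointwise and acts freely on the nonprincipal characters of~$S$. Hence
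\begin{equation}\label{eqn-parity}
ay_i\equiv E_i(\psi)\pmod{p-1}.
\end{equation}
Let $\psi\in E_k$. Since $p-1$ is even, $y_k-y_i$ is odd for each $i\ne k$. Therefore
\begin{equation}\label{eqn-lower}
\sum_i\big(y_i-\tfrac at\big)^2=\frac1t\sum_{i<j}(y_i-y_j)^2\ \ge\ 1-\frac1t .
\end{equation}
On the other hand, $\sum_if_i(g)^2=1-\frac1t$ for every~$g$. By \eqref{eqn-restrict} and Parseval's identity on $H$, the left side of \eqref{eqn-lower} has average value $1-\frac1t$ over $\psi\in\wh H$. Equality therefore holds for every~$\psi$.

Take $\psi$ to be nonprincipal. Equality in \eqref{eqn-lower} means that the integers $y_i$ with $i\ne k$ have a common value $y$, and that $y_k=y\pm1$. Thus $a=ty\pm1$. Since $a\equiv1\pmod{p-1}$, we see from \eqref{eqn-parity} that $p-1$ divides~$y$. This proves the congruence. It follows that no odd prime divisor of $|G|$ divides $t$, so $t$ is a power of~$2$.
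\end{proof}

\begin{remark}
Together with \cite{JL}, this shows that some abelian group contains an LP-packing with $t$ parts if and only if $t$ is a prime power. It also shows that a bent function with values in $\mu_{2m}$, for odd $m>1$, can never be obtained from a packing with $2m$ parts. We next develop a construction that does reach such functions.
\end{remark}

\section{A Lifting Construction}\label{sec4}

From now on, $R=\Z[\frac12]$ and $V$ is a vector space over~$\Q$. The characters of $\Z_2^n$ take the values $\pm1$, so $\chi(F)$ is defined for every function $F:\Z_2^n\to V$.

\begin{definition}\label{def-list}
A \emph{list} is a sequence $X=(x_1,\dots,x_N)$ in $V$ whose length is a power of~$2$. Its \emph{span} and \emph{moment} are
\[
L(X)=\sum_iRx_i\subseteq V,\qquad M(X)=\frac1N\sum_ix_i\otimes x_i\in V\otimes_\Q V .
\]
Two lists are \emph{alike} if, for each $v\in V$, the same proportion of their entries lies in $\{v,-v\}$.

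The \emph{spectrum} of $F:\Z_2^n\to V$ is the list of the elements $2^{-\floor{n/2}}\chi(F)$, as $\chi$ ranges over all characters. A pair $(X,Y)$ of lists is \emph{realized in dimension $n$} if there is such a function whose list of values is alike to $X$ and whose spectrum is alike to~$Y$.
\end{definition}

Lists that are alike have the same span and the same moment.

\begin{lemma}\label{lem-necessary}
Suppose that $(X,Y)$ is realized in dimension $n\equiv e\pmod2$, where $e\in\{0,1\}$. Then
\begin{enumerate}[$(i)$]
\item $L(Y)=L(X)$ and $M(Y)=2^eM(X)$;
\item $(X,Y)$ is realized in dimension $n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ realize the pair. The spans agree by Fourier inversion, and the relation between the moments is Parseval's identity $\sum_\chi\chi(F)\otimes\chi(F)=2^n\sum_xF(x)\otimes F(x)$. For $(ii)$, use the function $(x,z_1,z_2)\mapsto(-1)^{z_1z_2}F(x)$.
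\end{proof}

The next construction replaces pairs of values by their sum and difference. Its essential feature is that the pairs can be chosen without regard to the group structure.

\begin{theorem}\label{thm-lift}
Let $F:\Z_2^n\to V$, where $n\ge1$, and partition $\Z_2^n$ into pairs in any way. Then there are an integer $w\ge1$ and a function $F':\Z_2^{\,n-1+2w}\to V$ such that
\begin{enumerate}[$(i)$]
\item the list of values of $F'$ is alike to the list containing $F(x)+F(x')$ and $F(x)-F(x')$ for each pair $\{x,x'\}$;
\item the list of character sums of $F'$ is alike to the list of the elements $2^w\chi(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q=2^n$, and identify $\Z_2^n$ with the additive group of $K=\F_Q$. Let $K_0$ be an additive subgroup of index~$2$. Choose a surjection $P:K\to K_0$ whose fibres are the given pairs and for which $P(0)=0$. By interpolation, $P(x)=\sum_{j=1}^{Q-1}c_jx^j$ for some $c_j\in K$.

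We first realize $P$ by a group homomorphism. Let $\fm$ be the ideal generated by $z$ in the ring $K[z]/(z^Q)$, and let $\Gamma$ be the multiplicative group $1+\fm$. The operator $\partial=z\,\frac{d}{dz}$ is a derivation of this ring, so the formula
\[
\frac{\partial v}{v}=\sum_{j=1}^{Q-1}s_j(v)z^j\qquad(v\in\Gamma)
\]
defines homomorphisms $s_j$ from $\Gamma$ to $(K,+)$. Expanding $xz/(1+xz)$ in characteristic $2$ gives $s_j(1+xz)=x^j$. Let $\theta$ be the homomorphism $\sum_jc_js_j$ followed by an additive projection of $K$ onto~$K_0$. Then
\begin{equation}\label{eqn-theta}
\theta(1+xz)=P(x)\quad\mbox{for all $x\in K$}.
\end{equation}
In particular $\theta$ maps $\Gamma$ onto~$K_0$. Its kernel $C$ has order $2^w$ for some $w\ge1$, and $|\fm|=|\Gamma|=2^{n-1+w}$.

Let $W=\Z_2^w$, and index its characters in any way as $\lambda_u$ for $u\in C$. Define a function on the additive group $\fm\times W\cong\Z_2^{\,n-1+2w}$ by
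\begin{equation}\label{eqn-lift}
F'(y,g)=\sum_{\substack{u\in C,\ x\in K\\ u(1+xz)=1+y}}\lambda_u(g)F(x).
\end{equation}

Fix $y\in\fm$. By \eqref{eqn-theta}, an element $x$ occurs in \eqref{eqn-lift} exactly when $P(x)=\theta(1+y)$, and it then determines~$u$. The sum therefore has two terms $\lambda_u(g)F(x)+\lambda_{u'}(g)F(x')$, where $\{x,x'\}$ is one of the given pairs and $u\ne u'$. The distinct characters $\lambda_u$ and $\lambda_{u'}$ agree on exactly half of~$W$. So $F'(y,g)=\pm(F(x)+F(x'))$ for half of the elements $g$, and $F'(y,g)=\pm(F(x)-F(x'))$ for the other half. Each pair arises from exactly $|C|$ elements $y$, which proves~$(i)$.

A character of $\fm\times W$ has the form $(\xi,\lambda_u)$, where $\xi$ is an additive character of $\fm$ and $u\in C$. By orthogonality on $W$, the corresponding character sum of $F'$ is
\[
2^w\sum_{x\in K}\xi\big(u(1+xz)-1\big)F(x)=2^w\,\xi(u-1)\sum_{x\in K}\xi(xuz)F(x).
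\]
For fixed $u$, the map $x\mapsto xuz$ is an injective additive homomorphism from $K$ to~$\fm$. As $\xi$ varies, $x\mapsto\xi(xuz)$ therefore runs equally often through all characters of~$K$. Since $\xi(u-1)=\pm1$, this proves~$(ii)$.
\end{proof}

\begin{remark}
Building a function from its transform in half of the variables is the idea behind the Maiorana--McFarland construction \cite{McF73} and Agievich's bent rectangles \cite{Agi}. Here the group $\Gamma$ supplies affine copies $u(1+Kz)$ of the original domain that overlap in the prescribed pairs.
\end{remark}

Two liftings have the effect of the symmetric orthogonal matrix
\[
H=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]

\begin{corollary}\label{cor-H}
Suppose that $(X,Y)$ is realized in dimension $n$, and let $X'$ be obtained by applying $H$ to four entries of~$X$. Then $(X',Y)$ is realized in a dimension of the same parity as~$n$.
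\end{corollary}

\begin{proof}
By Lemma~\ref{lem-necessary}~$(ii)$, we may assume that $2^n$ is at least the length of~$X$. The domain of a realizing function can then be divided into blocks, on each of which the function agrees with $X$ up to the signs of individual entries. A pairing of the positions of $X$ thus gives a pairing of the domain. The signs do not matter, because changing the sign of $a$ or $b$ preserves $\{\pm(a+b),\pm(a-b)\}$.

Let the four entries be $a,b,c,d$. Apply Theorem~\ref{thm-lift}, pairing $a$ with $b$ and $c$ with $d$, and pairing the other entries arbitrarily. The dimension increases, so we may apply it again in the same way. This time pair $a+b$ with $c+d$, pair $a-b$ with $c-d$, and pair $x+x'$ with $x-x'$ for each other original pair. The resulting function has a list of values alike to~$2X'$. If the two liftings have parameters $w$ and $w'$, then the dimension has increased by $2(w+w'-1)$ and the character sums have been multiplied by $2^{w+w'}$. Dividing the function by $2$ gives a realization of $(X',Y)$.
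\end{proof}

\section{Recursive Construction of Prescribed Spectra}\label{sec5}

In this section, we prove the converse of Lemma~\ref{lem-necessary}~$(i)$. We need two lemmas on orthogonal matrices over~$R$. The first is due to Amy, Glaudell and Ross \cite{AGR}, and we include its short proof.

\begin{lemma}\label{lem-generate}
Every orthogonal matrix over $R$ is a product of signed permutation matrices and matrices that act as $H$ on four coordinates and fix the others.
\end{lemma}

\begin{proof}
Write the first column as $2^{-j}y$, where $y$ is an integer vector. If $j\ge1$, then $\sum_iy_i^2=4^j$ shows that the number of odd entries of $y$ is a multiple of~$4$. Change signs so that each odd entry is $1$ modulo $4$, and apply $H$ to these entries in groups of four. All entries become even integers, so $j$ can be reduced. When $j=0$, a signed permutation makes the column equal to the first standard basis vector. The matrix is now block diagonal, and the result follows by induction on its size.
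\end{proof}

The second lemma is a form of Witt's extension theorem in which extra coordinates are allowed. A matrix over $R$ acts on a sequence of elements of $V$, regarded as a column.

\begin{lemma}\label{lem-witt}
Let $X$ and $Y$ be lists with the same length $N$, the same span and the same moment. Then for some $r\ge0$ there is an orthogonal matrix over $R$ of size $N+r$ that maps $(X,0,\dots,0)$ to $(Y,0,\dots,0)$.
\end{lemma}

\begin{proof}
The common span is a free $R$-module, say of rank~$d$. Choose a basis, which is also independent over $\Q$, and regard $X$ and $Y$ as $N\times d$ matrices over~$R$. Their rows generate $R^d$, so they have left inverses $X^-$ and $Y^-$ over~$R$. Equality of the moments says that $X^TX=Y^TY$. Call this positive definite matrix~$S$.

Consider the linear equations
\begin{equation}\label{eqn-P}
PX=Y,\qquad P^TY=X
\end{equation}
for an $N\times N$ matrix~$P$. They have the solution $YX^-+(Y^-)^TX^T-(Y^-)^TSX^-$ over~$R$. The real solutions of the homogeneous system have a basis of integer matrices, so the solutions of \eqref{eqn-P} over $R$ are dense among the real solutions.

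The submodule $XR^d$ is a direct summand of~$R^N$. Choose an $(N-d)\times N$ matrix $Z$ over $R$ having kernel $XR^d$ and a right inverse $Z^-$ over~$R$. For a solution $P$ of \eqref{eqn-P}, the symmetric matrix $I-P^TP$ annihilates $X$, and hence also $I-Z^-Z$. Therefore
\[
I-P^TP=Z^TDZ,\quad\mbox{where $D=(Z^-)^T(I-P^TP)Z^-$}.
\]
For the real solution $P=YS^{-1}X^T$, the matrix $I-P^TP$ is the orthogonal projection whose kernel is the column space of $X$, so $D$ is positive definite. By density, we can fix a solution $P$ over $R$ for which $D$ is positive definite.

We claim that $D=C^TC$ for some rectangular matrix $C$ over~$R$. Take $\delta>0$ small, write $D-\delta I=C_0^TC_0$ over the reals, and approximate $C_0$ by a matrix $C_1$ over~$R$. Then $D-C_1^TC_1$ is close to $\delta I$, so is diagonally dominant with positive diagonal. It is therefore a combination of the matrices $e_ie_i^T$ and $(e_i\pm e_j)(e_i\pm e_j)^T$ with nonnegative coefficients in $R$, where the $e_i$ are the standard basis vectors. Each such coefficient is a sum of copies of a square $4^{-k}$, and the claim follows.

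The matrix $J=\binom{P}{CZ}$ now satisfies $J^TJ=I$ and $JX=\binom Y0$. Hence
\[
\begin{pmatrix}0&J^T\\ J&I-JJ^T\end{pmatrix}
\]
is symmetric and has square $I$, so is orthogonal. It maps $(X,0)$ to $(0,Y,0)$, and it remains only to permute the coordinates.
\end{proof}

\begin{theorem}\label{thm-main}
Let $X$ and $Y$ be lists in $V$, and let $e\in\{0,1\}$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $L(Y)=L(X)$ and $M(Y)=2^eM(X)$.
\item $(X,Y)$ is realized in some dimension $n\equiv e\pmod2$.
\item $(X,Y)$ is realized in all sufficiently large dimensions $n\equiv e\pmod2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-necessary}, we need only show that $(i)$ implies~$(ii)$.

We begin with a function that has the right spectrum. Index the entries of $Y$ as $y_v$ for $v\in\Z_2^k$. The function $(u,v)\mapsto(-1)^{u\cdot v}y_v$ on $\Z_2^{2k}$ has character sum $\pm2^ky_{a}$ at the character indexed by $(a,b)$, so its spectrum is alike to~$Y$. If $e=1$, extend it by zero to $\Z_2^{2k+1}$; this only repeats each entry of the spectrum. In both cases some pair $(X_0,Y)$ is realized in a dimension congruent to $e$ modulo~$2$.

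By $(i)$ and Lemma~\ref{lem-necessary}, the lists $X_0$ and $X$ have the same span and moment. After repeating entries, we may assume that they have the same length~$N$. Let $O$ be the matrix of size $N+r$ given by Lemma~\ref{lem-witt}, and choose $j$ with $4^jN\ge N+r$. Then
\[
(X_0,\dots,X_0)\ \xrightarrow{H^{\otimes j}\otimes I_N}\ (2^jX_0,0,\dots,0)\ \xrightarrow{O\oplus I}\ (2^jX,0,\dots,0)\ \xrightarrow{H^{\otimes j}\otimes I_N}\ (X,\dots,X),
\]
where each list has length $4^jN$. By Lemma~\ref{lem-generate}, the composite is a sequence of signed permutations and applications of~$H$. A signed permutation replaces a list by one alike to it, and Corollary~\ref{cor-H} deals with each application of~$H$. So $(X,Y)$ is realized in a dimension congruent to $e$ modulo~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-boolean}]
Take $V=\Q$, $X=(1)$, $Y=(2^{-\floor{k/2}}w_i)_i$ and $e\equiv k\pmod2$. The hypothesis gives $M(Y)=2^eM(X)$. It also shows that no odd prime divides every $w_i$, so $L(Y)=R=L(X)$. Apply Theorem~\ref{thm-main}.
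\end{proof}

\begin{remark}\label{rem-size}
Each use of Theorem~\ref{thm-lift} increases the dimension from $n$ to about $n2^{n+1}$. The dimension obtained in Theorem~\ref{thm-main} is therefore a tower of exponentials.
\end{remark}

In applications we are given sets of permitted values, and must find the lists. The awkward requirement is that their lengths be powers of~$2$. We now show that this can be checked one prime at a time, using multiplicities that may be negative.

\begin{definition}\label{def-balanced}
Let $\cA,\cB\subseteq V$ and $e\in\{0,1\}$. An \emph{$e$-balanced weighting of $(\cA,\cB)$ of weight $w$} is a pair of finitely supported integer families $(a_x)_{x\in\cA}$ and $(b_y)_{y\in\cB}$ for which
\[
\sum_xa_x=\sum_yb_y=w\qquad\mbox{and}\qquad\sum_yb_y\,y\otimes y=2^e\sum_xa_x\,x\otimes x .
\]
It is \emph{positive} if every $a_x$ and every $b_y$ is positive.
\end{definition}

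\begin{corollary}\label{cor-local}
Let $\cA,\cB\subseteq V$ be closed under negation, and let $e\in\{0,1\}$. There is a function $\Z_2^n\to\cA$ with spectrum contained in $\cB$ for some $n\equiv e\pmod2$, and then for all larger $n$ of this parity, if and only if there are finite nonempty subsets $\cA_0\subseteq\cA$ and $\cB_0\subseteq\cB$ such that
\begin{enumerate}[$(a)$]
\item $\cA_0$ and $\cB_0$ generate the same $R$-module;
\item $(\cA_0,\cB_0)$ has a positive $e$-balanced weighting;
\item for each odd prime $p$, the pair $(\cA_0,\cB_0)$ has an $e$-balanced weighting whose weight is not divisible by~$p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given the function, let $\cA_0$ and $\cB_0$ be the sets of its values and spectral values. By Lemma~\ref{lem-necessary}, condition $(a)$ holds and the multiplicities form a positive $e$-balanced weighting of weight~$2^n$.

Conversely, the $e$-balanced weightings of $(\cA_0,\cB_0)$ form a group under addition, so their weights form an ideal of~$\Z$. By $(c)$, some weighting $\alpha$ has weight $2^j$ for some $j\ge0$. Let $\beta$ be a positive weighting, of weight $2^iw$ with $w$ odd. For large $k$ satisfying $2^k\equiv1\pmod w$, the weighting
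\[
2^i\alpha+\frac{2^j(2^k-1)}{w}\,\beta
\]
is positive and has weight $2^{i+j+k}$. Use it as the multiplicities of two lists, and apply Theorem~\ref{thm-main}.
\end{proof}

\section{Generalized Bent Functions}\label{sec6}

We now prove Theorem~\ref{thm-bent}. The tensor product in Definition~\ref{def-balanced} is taken over $\Q$, so a weighting must balance all Galois conjugates of the values, and not only their absolute values.

Let $m$ be odd, let $\zeta=\zeta_m$ and $V=\Q(\zeta)$, and put
\[
\cA=\mu_{2m},\qquad\cB=\{y\in R[\zeta]\mid y\overline y=2\}.
\]
The map $x\otimes y\mapsto(x\,\sigma(y))_\sigma$ identifies $V\otimes_\Q V$ with a product of copies of $V$, one for each $\sigma\in\mathrm{Gal}(V/\Q)$. For $y\in\cB$ and a divisor $d$ of $m$, define
\[
T_d(y)=\sum_{\omega\in\mu_d}\big(\omega y\otimes\omega y-2\,\omega\otimes\omega\big).
\]
Since $\omega\mapsto\omega\sigma(\omega)$ is a character of $\mu_d$, the component of $T_d(y)$ at $\sigma$ is
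\begin{equation}\label{eqn-T}
T_d(y)_\sigma=\begin{cases}d\,\big(y\sigma(y)-2\big)&\mbox{if $\sigma(\omega)=\omega^{-1}$ for all $\omega\in\mu_d$},\\0&\mbox{otherwise}.\end{cases}
\end{equation}
An integer relation $\sum_in_iT_d(y_i)=0$ gives a $1$-balanced weighting of $(\mu_m,\cB)$ of weight $d\sum_in_i$. In particular, \eqref{eqn-T} shows that
\begin{equation}\label{eqn-Tm}
T_m(y)=0\quad\mbox{for every $y\in\cB$},
\end{equation}
which gives weightings of weight~$m$. The primes dividing $m$ need a further argument.

\begin{lemma}\label{lem-padic}
Suppose that $\cB$ is nonempty, and let $p$ be a prime divisor of~$m$. Then $(\mu_m,\cB)$ has a $1$-balanced weighting whose weight is not divisible by~$p$.
\end{lemma}

\begin{proof}
Write $m=p^ad$ with $p\nmid d$. Let $\Z_{(p)}$ be the ring of rationals with denominator coprime to $p$, and put $\Lambda=\Z_{(p)}[\zeta]$, which contains $R[\zeta]$. Let $\Omega=\prod_\sigma\Lambda$, and let $\Omega_0$ be the $\Z_{(p)}$-submodule generated by all the $T_d(y)$ with $y\in\cB$. The module $\Omega/\Omega_0$ is finitely generated, so its torsion is annihilated by some power~$p^r$. It follows that
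\begin{equation}\label{eqn-saturate}
\Omega_0\cap p^{r+1}\Omega\subseteq p\,\Omega_0 .
\end{equation}

Fix $\pi\in\cB$, and suppose that $\sigma$ inverts the elements of~$\mu_d$. Then $\sigma$ agrees with complex conjugation on $\Lambda$ modulo $1-\zeta_{p^a}$, so
\[
\rho_\sigma:=\tfrac12\,\pi\sigma(\pi)\equiv1\pmod{1-\zeta_{p^a}} .
\]
The element $1-\zeta_{p^a}$ is nilpotent in the finite ring $\Lambda/p^{r+1}\Lambda$, so $\rho_\sigma$ is a unit of $p$-power order in that ring. Choose a power $s$ of $p$ such that $\rho_\sigma^{\,s}\equiv1\pmod{p^{r+1}}$ for all these~$\sigma$.

Since $s$ is odd, $y=\pi^s/2^{(s-1)/2}$ belongs to $\cB$, and $y\sigma(y)=2\rho_\sigma^{\,s}$. By \eqref{eqn-T} we have $T_d(y)\in p^{r+1}\Omega$, and so $T_d(y)\in p\,\Omega_0$ by \eqref{eqn-saturate}. Clearing denominators gives a relation
\[
n_0T_d(y)-p\sum_{i\ge1}n_iT_d(y_i)=0
\]
with $y_i\in\cB$, integers $n_i$, and $p\nmid n_0$. The corresponding weight $d(n_0-p\sum_{i\ge1}n_i)$ is not divisible by~$p$.
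\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bent}]
Clearly $(iii)$ implies $(ii)$, and $(ii)$ implies $(i)$ by taking $x$ to be a character sum. Assume~$(i)$. If $4\mid h$, then a product of $n$ copies of the bent function $(1,\sqrt{-1})$ on $\Z_2$ is bent for every~$n$. If $n$ is even, then $(-1)^{u\cdot v}$ is bent on $\Z_2^{n/2}\times\Z_2^{n/2}$. We may therefore assume that $h=2m$ with $m$ odd, and consider only odd~$n$.

The set $\cB$ contains $x/2^{(k-1)/2}$, so is nonempty. Let $\cA_0=\mu_m$. Let $\cB_0$ be a finite nonempty union of sets $\mu_my$ with $y\in\cB$, large enough to support a weighting from Lemma~\ref{lem-padic} for each prime divisor of~$m$. We check the conditions of Corollary~\ref{cor-local} with $e=1$.

Each $y\in\cB$ is a unit of $R[\zeta]$, with inverse $\overline y/2$. So $\cA_0$ and $\cB_0$ both generate $R[\zeta]$, which is~$(a)$. Summing \eqref{eqn-Tm} over representatives of the sets $\mu_my$ in $\cB_0$ gives~$(b)$. Condition $(c)$ follows from \eqref{eqn-Tm} when $p\nmid m$, and from Lemma~\ref{lem-padic} when $p\mid m$.

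For all large odd $n$ there is therefore a function $F:\Z_2^n\to\mu_{2m}$ with spectrum contained in~$\cB$. It satisfies $|\chi(F)|^2=2^{n-1}\cdot2=2^n$ for every $\chi$, so is bent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-KSW}]
Write $q=2m$, and suppose that $2$ has odd order $f$ modulo a prime divisor $p$ of~$m$. The field $\F_{2^f}$ has a multiplicative character of order~$p$. Its Gauss sum $x$ lies in $\Z[\zeta_p]$ and satisfies $|x|^2=2^f$. By Theorem~\ref{thm-bent}, there is a bent function $\Z_2^n\to\mu_q$ for all large~$n$. Its product with the bent function $\zeta_m^{\,z_1^2+\dots+z_n^2}$ on $\Z_m^n$ is a bent function on $\Z_2^n\times\Z_m^n\cong\Z_q^n$.

If $p\equiv7\pmod8$, then $2$ is a square modulo $p$, so its order divides the odd number $(p-1)/2$. The reciprocals of these primes have divergent sum, so the integers divisible by none of them have density zero. This proves~$(i)$.

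For $(ii)$, it remains to consider the case that $2$ has even order modulo~$p$. It then has even order in the cyclic group of units modulo $p^a$, so $-1$ is a power of $2$ modulo~$p^a$. Result~\ref{res-KSW} excludes every odd~$n$.
\end{proof}

\begin{example}
Corollary~\ref{cor-KSW} applies to $q=46$, $94$ and $146$, because $2$ has order $11$, $23$ and $9$ modulo $23$, $47$ and $73$, respectively. Theorem~\ref{thm-bent} also applies to some $q$ having no prime divisor of this kind. The element $x=\frac12(\sqrt5+\sqrt{-3})$ of $\Z[\zeta_{15}]$ satisfies $|x|^2=2$, so there are generalized bent functions of type $[n,30]$ for all large~$n$. By Result~\ref{res-KSW}, there are none of type $[n,6]$ or $[n,10]$ for any odd~$n$.
\end{example}

\begin{remark}\label{rem-gap}
A generalized bent function of exceptional type $[n,q]$ requires a solution of $|x|^2=q^n$ in $\Z[\zeta_q]$, whereas our construction starts from a solution of $|x|^2=2^k$ with $k$ odd. For large $n$, the only undecided values of $q$ are therefore those, if any, for which an odd power of $q$ has the form $|x|^2$ but no odd power of $2$ does. Such a $q$ has at least two odd prime divisors, and $2$ has even order modulo each of them.
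\end{remark}

\section{Relationship with Reversible Hadamard Difference Sets}\label{sec7}

We return to packings, in the case $t=2$. A subset $D$ of an abelian group $G$ of order $4c^2$ is a reversible Hadamard difference set exactly when the function $1-2D$ has all its character sums in $\{2c,-2c\}$. Jedwab and Li \cite[Sect.~8]{JL} relate these sets to $(c,1)$ NLP-packings.

Let $A$ be an abelian group of order~$d^2$. Define two finite subsets of $V=\Q^A$ by
\begin{align*}
\cA&=\{f:A\to\{1,-1\}\},\\
\cB&=\{f:A\to\Q\mid\chi(f)\in\{d,-d\}\mbox{ for all $\chi\in\wh A$}\}.
\end{align*}

\begin{theorem}\label{thm-reversible}
The following are equivalent, and there is an algorithm that decides from $A$ whether they hold.
\begin{enumerate}[$(i)$]
\item $A\times\Z_2^{2k}$ contains a reversible Hadamard difference set for some $k\ge1$.
\item $A\times\Z_2^{2k}$ contains a $(2^{k-1}d,1)$ NLP-packing for all sufficiently large~$k$.
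\item Some nonempty subsets $\cA_0\subseteq\cA$ and $\cB_0\subseteq\cB$ satisfy conditions $(a)$, $(b)$, $(c)$ of Corollary~\ref{cor-local} with $e=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard a function $F:A\times\Z_2^{2k}\to\{1,-1\}$ as a function $\Z_2^{2k}\to\cA$. The character sums of $F$ are the numbers $2^k\chi(y)$, where $\chi\in\wh A$ and $y$ is an entry of the spectrum. They all equal $\pm2^kd$ exactly when the spectrum is contained in~$\cB$. So $(i)$ and $(iii)$ are equivalent by Corollary~\ref{cor-local}, and they then give such a function $F$ for all large~$k$.

Given such an $F$, we may assume that it takes the value $1$ at the identity. Multiply it by one of the bent functions $(1,1,1,-1)$ and $(1,-1,-1,-1)$ on an additional factor $\Z_2^2$, chosen so that the sum of all values of the product is negative. With $c=2^kd$, the set on which the product equals $-1$ consists of $c(2c+1)$ nonidentity elements, and its nonprincipal character sums are~$\pm c$. By Definition~\ref{def-packing} it forms a $(c,1)$ NLP-packing, which gives~$(ii)$. Conversely, the set in a $(c,1)$ NLP-packing is a reversible Hadamard difference set.

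Finally, there are only finitely many choices for $\cA_0$ and~$\cB_0$. Condition $(b)$ is a rational linear program, and conditions $(a)$ and $(c)$ are decided by linear algebra over~$\Z$.
\end{proof}

\section{Open Problems}\label{sec8}

\begin{enumerate}[P1.]
\item Is there a $(c,4)$ LP-packing or a $(c,3)$ NLP-packing in an abelian group that is not a $2$-group? Theorem~\ref{thm-main} does not apply directly, because it controls values only up to sign.

\item Decide the values of $q$ described in Remark~\ref{rem-gap}.

\item Find a reasonable bound on the least odd $n$ in Theorem~\ref{thm-bent}. What is this least value for $h=14$?

\item For which odd $h$ is there a bent function $\Z_2^n\to\mu_h$ with $n$ odd?

\item Describe the groups $A$ satisfying Theorem~\ref{thm-reversible} in terms of their invariant factors.
\end{enumerate}

\end{document}
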